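\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\cG}{\mathfrak G}
\newcommand{\crscc}{\mathfrak R_{\mathit{scc}}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\ccon}{\mathcal C\mathit{on}}
\newcommand{\cFo}{\mathcal F_{\mathit{open}}}
\newcommand{\cBo}{\mathcal B_{\mathit{open}}}
\newcommand{\cFp}{\mathcal F_{\mathit{paused}}}
\newcommand{\cBp}{\mathcal B_{\mathit{paused}}}
\newcommand{\Flock}{F_{\mathit{lock}}}
\newcommand{\Block}{B_{\mathit{lock}}}
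\newcommand{\SCC}{\mathit{SCC}}
\newcommand{\op}[1]{\textnormal{\textsc{#1}}}

\title{A Short Analysis of Lock-step SCC Decomposition\\ of Edge-Coloured Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge-coloured graph describes a whole family of directed graphs, one for
each colour. Bene\v{s}, Brim, Pastva and \v{S}afr\'anek showed that their
coloured lock-step algorithm finds the strongly connected components (SCCs) of
all these graphs in $O(p\cdot n\cdot\log n)$ symbolic steps, for $p$ colours
and $n$ vertices.

We give a shorter, self-contained proof of this theorem. The bound follows from
one observation: each recursive subproblem avoids either the whole forward
search or the whole backward search of its parent. If the cost of a call is
shared evenly within each colour, the payments of a vertex-colour pair
therefore telescope to at most $1+\ln n$. The argument uses no property of the
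edges. We also repair a slip in the published pseudocode and a gap in the
published complexity proof.
\end{abstract}

\section*{Introduction}

A model with unknown parameters has one state-transition graph for each
parameter valuation. Gene regulatory networks are a typical case, and their
long-term behaviour is governed by the strongly connected components (SCCs) of
these graphs. It is convenient to store the whole family as a single
\emph{edge-coloured graph} whose colours are the valuations. Such a graph is
usually too large to be listed, so it is processed \emph{symbolically}, by
operations on entire sets of vertices and colours.

Bene\v{s}, Brim, Pastva and \v{S}afr\'anek~\cite{BBPS21,BBPS22} designed the
\emph{coloured lock-step algorithm} for this setting. Their main
result~\cite[Theorems~2.1 and~2.2]{BBPS22} states that it finds all
monochromatic SCCs in $O(p\cdot n\cdot\log n)$ symbolic steps, however the
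pivots are picked; here $p$ counts the colours and $n$ the vertices. In each
call, their complexity proof singles out one colour and the smaller of its two
subproblems. It distinguishes two cases according to which subproblem that is.
It then amortises three costs separately: those of the pivots, of the reported
components, and of the smaller subproblems.

\paragraph{Contribution}
We prove the same result with a single charging rule. For a colour $c$, let
$\mu_c$ be the size of the smaller of the sets discovered by the forward and
backward searches of a call. The call costs $O(\sum_c\mu_c)$ steps. Each
subproblem avoids one of the two sets, so in colour $c$ \emph{both} subproblems
are smaller than their parent by at least $\mu_c$. One telescoping sum then
gives the bound. We never compare the subproblems, pivots and components need
no accounts of their own, and reachability plays no part. The correctness proof
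is the usual forward-backward argument, reduced to one closure property.

Two repairs to~\cite{BBPS22} come with the proof. The printed pseudocode
performs one update too late and can return a wrong answer, so we use the order
shown in the worked example of that paper. Our complexity proof applies to both
orders. Also, the bound on a single call claimed in the published proof can
fail when there are several colours. Our proof does not need it.

\subsection*{Structure of the paper}
Section~\ref{sec:problem} fixes the notation and the problem.
Section~\ref{sec:algorithm} describes the algorithm, gives an example that
explains the two repairs, and presents the proofs
(Section~\ref{sec:proofs}). No result from the literature is assumed.

\subsection*{Related Work}
Xie and Beerel~\cite{XB00} find an SCC symbolically by intersecting the forward
and backward reachable sets of a pivot, which takes $O(n^2)$ steps overall.
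Bloem, Gabow and Somenzi~\cite{BGS06} interleave the two searches and obtain
$O(n\cdot\log n)$ steps. Their analysis charges each call to the reported
component and the smaller subproblem, and it is the model for the proof
in~\cite{BBPS22}. These two papers are the closest to ours. The recurrence
behind such smaller-half arguments was studied by McIlroy~\cite{McI74}.

Better bounds are known for algorithms that steer the choice of pivots.
Gentilini, Piazza and Policriti~\cite{GPP03} need $O(n)$ steps, and Chatterjee
et al.~\cite{CDHL18} prove a matching lower bound on the number of image
computations. Larsen et al.~\cite{LSS23} give the linear algorithm \op{Chain}
and extend it to \op{ColoredChain}, which handles coloured graphs in
$O(p\cdot n)$ steps. These analyses depend on the guided pivots and do not
apply to the lock-step algorithm.

Spreading a cost evenly over a shrinking set, so that the shares add up to a
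logarithm, is an old device. It is familiar from the analysis of greedy set
cover~\cite{Chv79}, and a similar harmonic sum is used for decremental SCC
maintenance in~\cite{HKN15}. What we add is the observation that it accounts
for the whole cost of the coloured lock-step algorithm.

\section{Problem Definition}\label{sec:problem}

We keep the terminology of~\cite{BBPS22}. All graphs are finite and directed.

\subsection{Graphs and Strongly Connected Components}\label{sec:graphs}

\begin{defi}
The \emph{SCCs} of a graph are the equivalence classes of mutual reachability,
and $\SCC(v)$ is the class of the vertex $v$. A set of vertices is
\emph{SCC-closed} if it is a union of SCCs.
\end{defi}

Let $U$ be SCC-closed and let $v\in U$. Let $F$ be the set of vertices
reachable from $v$ by paths inside $U$, and $B$ the set of vertices that reach
$v$ by such paths. A path between two vertices of one SCC never leaves that
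SCC. Hence $F$ and $B$ are SCC-closed, and $F\cap B=\SCC(v)$.

\subsection{Coloured SCC Decomposition Problem}

\begin{defi}
A \emph{coloured graph} $\cG=(V,C,E)$ consists of vertices $V$, colours $C$ and
edges $E\subseteq V\times C\times V$. For $c\in C$, the graph $\cG(c)$ has
vertex set $V$ and an edge from $u$ to $w$ whenever $(u,c,w)\in E$.
\end{defi}

In asymptotic bounds we assume $|V|\ge2$ and $C\ne\emptyset$. For a set
$\cX\subseteq V\times C$, we write $\cX(c)=\{u\mid(u,c)\in\cX\}$.

\begin{prob}[Coloured SCC decomposition]
For a coloured graph $\cG$, compute the relation $\crscc$ of all triples
$(u,c,w)$ such that $u$ and $w$ lie in the same SCC of $\cG(c)$.
\end{prob}

\section{Algorithm}\label{sec:algorithm}

We first recall the cost model and the algorithm of~\cite{BBPS22}, and then
turn to the proofs.

\subsection{Symbolic Computation Model}

A \emph{symbolic step} is a union, intersection, difference, product or
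comparison of sets, the choice $\op{Pick}(\cX)$ of an arbitrary element, or one
of the following operations on $\cX\subseteq V\times C$:
\begin{align*}
\op{Colours}(\cX)&=\{c\mid\cX(c)\ne\emptyset\},\\
\op{Post}(\cX)&=\{(w,c)\mid(u,c,w)\in E\text{ for some }u\in\cX(c)\},\\
\op{Pre}(\cX)&=\{(u,c)\mid(u,c,w)\in E\text{ for some }w\in\cX(c)\},\\
\op{Join}(\cX)&=\{(u,c,w)\mid u,w\in\cX(c)\}.
\end{align*}
In~\cite{BBPS22}, each of these four is built from a constant number of more
basic operations, which changes step counts only by a constant factor.

\subsection{Coloured Lock-step Algorithm}\label{sec:lockstep}

The pseudocode is given as Algorithm~\ref{algo}. The graph and the output
$\crscc$ are global, and all other variables are local. By a \emph{call} we
mean an invocation of \op{Decomposition} with $\cV\ne\emptyset$. An invocation
with $\cV=\emptyset$ costs one step, which we count with its caller.

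\begin{algorithm}[t]
\small
\DontPrintSemicolon
\SetKwProg{Fn}{Function}{}{}
\Fn{$\op{ColouredSCC}(\cG)$}{
  $\crscc\gets\emptyset$;\quad $\op{Decomposition}(V\times C)$\;
  \Return $\crscc$\;
}
\BlankLine
\Fn{$\op{Decomposition}(\cV)$}{
  \lIf{$\cV=\emptyset$}{\Return}
  $\cF,\cB,\cFo,\cBo\gets\op{Pivots}(\cV)$\label{l:init}\;
  $\cFp,\cBp,\Flock,\Block\gets\emptyset$\;
  \While(\tcp*[f]{phase one}){$\Flock\cup\Block\ne\op{Colours}(\cV)$}{
    $\cFo\gets(\op{Post}(\cFo)\cap\cV)\setminus\cF$\;
    $\cBo\gets(\op{Pre}(\cBo)\cap\cV)\setminus\cB$\;
    $\cF\gets\cF\cup\cFo$;\quad $\cB\gets\cB\cup\cBo$\label{l:record}\;
    $\Flock\gets\Flock\cup
      (\op{Colours}(\cV)\setminus\op{Colours}(\cFo)\setminus\Block)$\;
    $\Block\gets\Block\cup
      (\op{Colours}(\cV)\setminus\op{Colours}(\cBo)\setminus\Flock)$\;
    $\cFp\gets\cFp\cup(\cFo\cap(V\times\Block))$\;
    $\cBp\gets\cBp\cup(\cBo\cap(V\times\Flock))$\;
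    $\cFo\gets\cFo\setminus(V\times\Block)$;\quad
    $\cBo\gets\cBo\setminus(V\times\Flock)$\label{l:cut}\;
  }
  $\ccon\gets(\cF\cap(V\times\Flock))\cup(\cB\cap(V\times\Block))$\;
  $\cFo\gets\cFp\cap\ccon$;\quad $\cBo\gets\cBp\cap\ccon$\label{l:resume}\;
  \While(\tcp*[f]{phase two}){$\cFo\ne\emptyset\lor\cBo\ne\emptyset$}{
    $\cFo\gets(\op{Post}(\cFo)\cap\ccon)\setminus\cF$\;
    $\cBo\gets(\op{Pre}(\cBo)\cap\ccon)\setminus\cB$\;
    $\cF\gets\cF\cup\cFo$;\quad $\cB\gets\cB\cup\cBo$\;
  }
  $\cW\gets\cF\cap\cB$;\quad $\crscc\gets\crscc\cup\op{Join}(\cW)$\;
  $\op{Decomposition}(\cV\setminus\ccon)$;\quad
  $\op{Decomposition}(\ccon\setminus\cW)$\;
}
\BlankLine
\Fn{$\op{Pivots}(\cX)$}{
  $\cP\gets\emptyset$\;
  \While{$\cX\ne\emptyset$}{
    $(v,c)\gets\op{Pick}(\cX)$;\quad
    $\cP\gets\cP\cup(\cX\cap(\{v\}\times C))$\;
    $\cX\gets\cX\setminus(V\times\op{Colours}(\cP))$\;
  }
  \Return $\cP$\;
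}
\caption{The coloured lock-step algorithm of~\cite{BBPS22}}\label{algo}
\end{algorithm}

\paragraph{Pivot selection}
Each iteration of \op{Pivots} assigns the picked vertex to at least one
remaining colour and discards the colours so served. Thus every
$c\in\op{Colours}(\cV)$ receives exactly one \emph{pivot} in $\cV(c)$, within
$|\op{Colours}(\cV)|$ iterations. The same result initialises all four
variables on line~\ref{l:init}.

\paragraph{Phase one}
For each colour $c$, a forward and a backward breadth-first search run from the
pivot inside $\cV(c)$. The discovered vertices are collected in $\cF(c)$ and
$\cB(c)$. Each iteration \emph{expands} the frontiers $\cFo$ and $\cBo$, that
is, it applies \op{Post} and \op{Pre} to them. As soon as one of its frontiers
comes out empty, $c$ is \emph{locked}: it enters $\Flock$ if the forward
frontier is empty, and $\Block$ otherwise. Its other frontier is moved to the
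corresponding paused set, and the rest of the phase has no effect on $c$. At
the end, every colour of $\cV$ is in exactly one of $\Flock$ and $\Block$.

\paragraph{Phase two}
The set $\ccon(c)$ is the result of the finished search, and the paused search
resumes inside it. Suppose that $c\in\Flock$. Then $\ccon(c)=\cF(c)$, and this
stays true because phase two adds only elements of $\ccon$. The call therefore
partitions $\cV(c)$ into
\begin{equation}\label{eq:split}
\cF(c)\cap\cB(c),\qquad \cV(c)\setminus\cF(c),\qquad \cF(c)\setminus\cB(c).
\end{equation}
It \emph{reports} the first part, which contains the pivot, by means of
\op{Join}. The other two parts go to the two recursive invocations. For
$c\in\Block$, the same holds with $\cF$ and $\cB$ exchanged.

\paragraph{Comments on the pseudocode}
Apart from notation, Algorithm~\ref{algo} differs
from~\cite[Algorithm~1]{BBPS22} in one place. There, the updates on our
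line~\ref{l:record} come after our line~\ref{l:cut}, so a paused frontier is
not recorded in $\cF$ or $\cB$. The run drawn in~\cite[Figure~3]{BBPS22} does
record it, and the following example shows that this is necessary.

\paragraph{Example}
Let $V=\{0,\dots,n-1\}$ with $n\ge3$. The red edges are $0\to i$ and
$i\to i-1$ for $1\le i<n$, and the blue edges form the cycle
$0\to1\to2\to0$. Let $0$ be the pivot of both colours. Red enters $\Flock$ in
the second iteration, with the backward frontier $\{2\}$ paused, and blue
follows in the third. Phase two expands the red frontiers
$\{2\},\{3\},\dots,\{n-1\}$. The call reports $V$ for red and $\{0,1,2\}$ for
blue. With the printed order of updates, vertex $2$ never enters $\cB$ in red,
and $V\setminus\{2\}$ is reported instead.

The same run shows the gap in the proof of~\cite[Theorem~2.2]{BBPS22}. That
proof bounds the cost of a call by $O(k)$, where $k$ is the total size of the
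component and the smaller subproblem of the colour locked last. Here that
colour is blue and $k=3$, yet phase two takes $n-2$ iterations.

\subsection{Correctness and Complexity}\label{sec:proofs}

Both theorems are read off the partition~\eqref{eq:split}, and both hold for
all choices made by \op{Pick}.

\begin{thm}\label{thm:correct}
On every coloured graph, Algorithm~\ref{algo} terminates and returns the
relation $\crscc$.
\end{thm}

\begin{proof}
In either phase, every iteration but the last enlarges $\cF$ or $\cB$. The
recursive arguments are subsets of $\cV$ that omit the pivots. So the algorithm
terminates.

Consider a call in which every $\cV(c)$ is SCC-closed in $\cG(c)$, as it is in
the first call. We show that the first part of~\eqref{eq:split} is an SCC and
that the other two parts are SCC-closed. By induction on $|\cV|$, the call and
its descendants then report exactly the SCCs contained in each $\cV(c)$, which
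proves the theorem.

Let $c\in\Flock$; the case $c\in\Block$ is symmetric. Let $v$ be the pivot of
$c$, and take $F$ and $B$ as in Section~\ref{sec:graphs} for the set
$U=\cV(c)$ in $\cG(c)$. The forward search ran to completion, so
$\cF(c)=\ccon(c)=F$. The backward search only follows edges inside $U$, so
$\cB(c)\subseteq B$.

Every vertex of $F$ that enters $\cB(c)$ is expanded backwards, either in the
next iteration or, if it is paused, after line~\ref{l:resume}. This puts all
its predecessors in $F$ into $\cB(c)$. Now each $w\in F\cap B$ has a path to
$v$ inside $U$, and this path lies in $F$ because $w$ does. Following it
backwards from $v\in\cB(c)$, we get $w\in\cB(c)$.

Hence the three parts of~\eqref{eq:split} are $F\cap B=\SCC(v)$ and the
SCC-closed sets $U\setminus F$ and $F\setminus B$.
\end{proof}

\begin{thm}\label{thm:steps}
Over a whole run of Algorithm~\ref{algo}, each of its three loops makes at most
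$|C|\cdot|V|\cdot(1+\ln|V|)$ iterations. Consequently, the algorithm takes
$O(|C|\cdot|V|\cdot\log|V|)$ symbolic steps.
\end{thm}

\begin{proof}
For a call, use the final values of $\cF$ and $\cB$ to define
\[
\mu_c=\min\bigl(|\cF(c)|,|\cB(c)|\bigr),\qquad \mu=\sum_{c\in C}\mu_c .
\]
Each loop makes at most $\mu$ iterations in this call:
\begin{itemize}
\item \op{Pivots} makes at most one for each colour of $\cV$, and these colours
have $\mu_c\ge1$.
\item If phase one makes $t$ iterations, some colour $c$ is unlocked throughout
the first $t-1$. Each of them enlarges both $\cF(c)$ and $\cB(c)$, which start
with the pivot. So $t\le\mu_c$.
\item In phase two, $\ccon\subseteq\cF\cup\cB$, so a pair that is added to one
of $\cF$ and $\cB$ already lies in the other. Every iteration but the last thus
enlarges the non-empty set $\cF\cap\cB$, whose final size is at most $\mu$.
\end{itemize}
Let every pair $(u,c)\in\cV$ pay $\mu_c/|\cV(c)|$ to the call. Each payment is
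at most $1$, and together they make up $\mu$. It remains to show that no pair
pays more than $1+\ln|V|$ over the whole run.

By~\eqref{eq:split}, for either recursive argument $\cV'$ the set $\cV'(c)$
avoids all of $\cF(c)$ or all of $\cB(c)$. All three are subsets of $\cV(c)$,
so
\begin{equation}\label{eq:shrink}
\mu_c\le|\cV(c)|-|\cV'(c)|.
\end{equation}
Fix a pair $(u,c)$. The two recursive arguments of a call are disjoint, so the
calls that contain the pair form a path from the root of the recursion tree.
Let $m_1=|V|,\ m_2,\dots,m_k\ge1$ be the values of $|\cV(c)|$ along this path.
By~\eqref{eq:shrink} and the inequality $1-x\le\ln(1/x)$, the pair pays at most
\begin{equation}\label{eq:pay}
1+\sum_{i<k}\frac{m_i-m_{i+1}}{m_i}
\;\le\;1+\sum_{i<k}\ln\frac{m_i}{m_{i+1}}
\;=\;1+\ln\frac{|V|}{m_k}\;\le\;1+\ln|V|.
\end{equation}
This bounds the iterations. Each iteration takes $O(1)$ steps, and each call
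makes at least one iteration and $O(1)$ further steps of its own, so the bound
on steps follows.
\end{proof}

This proof never uses what \op{Pre} and \op{Post} compute. It also does not
depend on whether paused frontiers are recorded, so it holds word for word for
the pseudocode as printed in~\cite{BBPS22}.

For Algorithm~\ref{algo}, the same computation gives a little more. Let $N_c$
be the number of SCCs of $\cG(c)$. Every $\cV(c)$ is SCC-closed, so
$m_k\ge|\SCC(u)|$ in~\eqref{eq:pay}, with the SCC taken in $\cG(c)$. The
average of $|V|/|\SCC(u)|$ over $u\in V$ is $N_c$. Since the logarithm is
concave, each loop makes at most $|V|\cdot\sum_{c\in C}(1+\ln N_c)$ iterations.

\section{Conclusions}

We have reproved the correctness of the coloured lock-step algorithm and its
$O(|C|\cdot|V|\cdot\log|V|)$ bound. The bound needs only two facts: a call
costs $O(\sum_c\mu_c)$ steps, and both of its subproblems lose at least $\mu_c$
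vertices in each colour $c$. Pivot selection, both search phases and all
colours are then paid for by one telescoping sum.

\end{document}
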